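\documentclass[sigconf,screen,nonacm]{acmart}

\usepackage{amsmath,amsthm}
\usepackage{tikz-cd}

\newtheorem{remark}{Remark}
\newenvironment{proofof}[1]{\begin{proof}[Proof of {#1}]}{\end{proof}}

\newcommand{\cctt}{CCTT}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\equi}{\simeq}
\newcommand{\jeq}{\equiv}
\newcommand{\defeq}{\mathrel{\overset{\textsf{def}}{=}}}
\newcommand{\later}{\triangleright}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\inc}{\mathsf{in}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Mix}{\mathsf{Mix}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\Cell}{\mathsf{Cell}}
\newcommand{\Diag}{\mathsf{Diag}}
\newcommand{\SST}{\mathsf{SST}}
\newcommand{\Reedy}{\mathsf{R}}
\newcommand{\Pres}{\mathsf{Pres}}
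\newcommand{\topc}{\mathsf{top}}

\begin{document}

\title[All in Good Time]{All in Good Time: Semisimplicial types via induction under clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that semisimplicial types can be defined in Clocked Cubical Type
Theory, uniformly in the dimension and for arbitrary types of any universe.
No axiom or rule is added to the theory, which was designed for guarded
recursion and coinduction. More generally, we define the type of Reedy fibrant
diagrams over a direct category, uniformly in the category. A type of
$(\infty,1)$-categories is obtained as a corollary.

The definition is a term of ordinary homotopy type theory. Clocks are used only
to prove one proposition, the \emph{extension principle}: a section over the
type of propositions, given away from the true proposition, extends uniquely
across it. We derive this principle from induction under clocks and show that
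it implies correctness of the definition.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In homotopy type theory~\cite{hottbook} every type is an $\infty$-groupoid, and
path induction generates all the coherences of this structure. For structures
involving non-invertible maps, such as $(\infty,1)$-categories and diagrams of
types, the coherences must be written down, and there are infinitely many of
them. The standard test case is the notion of a \emph{semisimplicial type}, a
sequence of families
\begin{align*}
 A_0 &: \U \\
 A_1 &: A_0 \to A_0 \to \U \\
 A_2 &: \Pi(x,y,z : A_0).\, A_1\,x\,y \to A_1\,y\,z \to A_1\,x\,z \to \U
\end{align*}
and so on. For each given $n$ one can write down the type $\Reedy_n$ of the
first $n$ components. The problem, posed by Voevodsky and others in 2012--13,
is to define a single family $\SST$ over the type $\nats$ such that $\SST(n)$
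is provably equivalent to $\Reedy_n$ for every numeral $n$. A direct recursion
on $n$ needs face maps, these need functoriality proofs, the proofs need
coherences, and so on without end. This is the main obstacle to developing
higher category theory in type theory~\cite{buchholtz,altenkirch26}.

Known solutions extend the type theory for the purpose. Some change its
judgements, adding a strict equality~\cite{ack,acks} or an operation of
display~\cite{dtt}. Others add axioms. Very recently Aberl\'e~\cite{aberle}
has defined semisimplicial types in a universe $\U$ by postulating Lord's
parametricity axiom~\cite{lord}, which makes every function from $\U$ to a type
of $\U$ constant.

\subsection{Semisimplicial types from clocks}

This paper shows that the problem has a solution in an existing type theory
with a quite different purpose. Kristensen, M{\o}gelberg and
Vezzosi~\cite{kmv} introduced Clocked Cubical Type Theory (\cctt) in order to
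encode coinductive types whose definitions involve higher inductive types. It
has no type of strict equalities, and its primitives come with computation
rules. Like them, we work with a clock constant $\kappa_0$.

For each universe $\U_k$ we construct a family
\[
 \SST : \nats \to \U_{k+1}
\]
and prove in \cctt\ that $\SST(n) \equi \Reedy_n$ for every numeral $n$
(Corollary~\ref{cor:sst}). Nothing is postulated. The types $A_i$ range over all
of $\U_k$: they need not be truncated, clock-irrelevant or discrete in any
sense, and they may be smaller universes.

The construction is also uniform in the shape of the diagram. Our main result,
Theorem~\ref{thm:main}, gives one term which takes a direct category to its
type of Reedy fibrant diagrams. The types of simplices and their restriction
maps are defined uniformly as well. One can therefore state the Segal condition
in all dimensions at once and define a type of $(\infty,1)$-categories
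(Example~\ref{ex:segal}).

\subsection{The extension principle}

Let $\Omega$ be the type of propositions in $\U_0$. For $p : \Omega$, the join
$p * A$ is the type $A$ collapsed to a point wherever $p$ holds. Given a family
$A$ over $\Omega$, an element of $\Pi p.\, p * A\,p$ is thus a section of $A$
specified only away from $\top$. The \emph{extension principle} states that the
canonical map
\begin{equation} \label{eq:ep}
 \big(\Pi (p : \Omega).\, A\,p\big) \to \big(\Pi (p : \Omega).\, p * A\,p\big)
\end{equation}
is an equivalence. It does not mention clocks.

We prove the principle in \cctt. Guarded recursion provides a proposition which
holds of $\kappa_0$ but not of all clocks. Induction under clocks, the main new
rule of~\cite{kmv}, shows that joining with such a proposition has no effect
under a clock quantifier. The rest of the paper takes place in ordinary
homotopy type theory. So we also obtain a solution in homotopy type theory with
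(\ref{eq:ep}) as an axiom. Like \cctt\ itself, this axiom refutes excluded
middle, and we make no claim about homotopy type theory without it.

\subsection{Diagrams as flows}

Families of types can be reindexed and glued without any coherence problem. We
therefore represent a diagram by its family of \emph{stalks}, indexed by the
points of the presheaf topos. For a diagram consisting of a type $A$ and a
family $B$ over $A$, the points are the propositions and the stalk at $p$ is
$\Sigma (a : A).\, p * B\,a$. By the extension principle, a section of this
family is the same as a function $\Omega \to \Sigma (a : A).\,B\,a$.

To read the diagram off its stalks we must single out the constant functions
among these. Constancy is again an infinitely coherent notion, and we cannot
assume that all functions on $\Omega$ are constant. Instead we equip the
indexing type with a self-map which contracts it in two steps, and consider
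families with an action of this map. We call these \emph{flows}. An action of a
single map involves no coherences, and the equivariant sections turn out to be
exactly the constant ones. A diagram of any shape is then built by attaching
cells to a flow, and its matching objects are types of morphisms of flows.

\paragraph{Overview of paper}

Section~\ref{sec:hott} fixes conventions and recalls closed modalities.
Section~\ref{sec:ep} proves the extension principle in \cctt.
Section~\ref{sec:points} treats direct categories and their points. The type of
diagrams is defined in Section~\ref{sec:encoding} and compared with the types
$\Reedy_n$ in Section~\ref{sec:correct}. Related work is discussed in
Section~\ref{sec:related} and future work in Section~\ref{sec:conclusion}. All
proofs not given in the text are in the appendix.

\section{Homotopy type theory}
\label{sec:hott}

By HoTT we mean intensional Martin-L\"of type theory with natural numbers and a
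hierarchy $\U_0 : \U_1 : \cdots$ of univalent universes, closed under pushouts
and under propositional and set truncation~\cite{hottbook}. We suppress codes
and liftings. The computation rules for path induction and path constructors
are used only up to a path. Our arguments can therefore be read in Cubical Type
Theory~\cite{cchm} with these higher inductive types, and so in \cctt.

We write $=$ for path equality and $\jeq$ for judgemental equality. The
connectives $\exists$ and $\vee$ are truncated. The type $\Omega$ is a set in
$\U_1$, and no resizing is assumed. Throughout we fix universes
$\U \defeq \U_k$ and $\V \defeq \U_{k+1}$.

For $p : \Omega$, the join $p * A$ is the pushout of
$p \leftarrow p \times A \to A$. Call a type $Z$ \emph{$p$-closed} if $p$
implies that $Z$ is contractible. The map $\inr : A \to p * A$ is the
reflection of $A$ into $p$-closed types~\cite[Example~1.8]{rss}. A map
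$f : A \to B$ is a \emph{$p$-equivalence} if precomposition
$(B \to Z) \to (A \to Z)$ is an equivalence for all $p$-closed $Z$, or
equivalently, if $p * f$ is an equivalence. If $q$ implies $p$ then $p$-closed
types are $q$-closed, so every $q$-equivalence is a $p$-equivalence.

\begin{lemma} \label{lem:single}
Let $q : \Omega$, let $\Phi$ be a set, and let $u_0 : \Phi$ be such that
$(u_0 = u) \vee q$ for all $u : \Phi$. For any family $C$ over $\Phi$, the
inclusion $C\,u_0 \to \Sigma (u : \Phi).\, C\,u$ is a $q$-equivalence.
\end{lemma}

\begin{proof}
Let $Z$ be $q$-closed. Then so is each $Z_u \defeq (C\,u \to Z)$.
Precomposition with the inclusion is the composite
\[
 \Pi u.\, Z_u \;\to\; \Pi u.\, (u_0 = u) \to Z_u \;\equi\; Z_{u_0}.
\]
It suffices that each map $Z_u \to ((u_0 = u) \to Z_u)$ is an equivalence. This
is a proposition, so we may argue by cases. If $u_0 = u$, this path type is
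contractible. If $q$ holds, both sides are contractible.
\end{proof}

Given maps $f_g : A\,g \to B\,g$ for $g : G$, we write $\Pi f$ for the induced
map $\Pi g.\,A\,g \to \Pi g.\,B\,g$.

\begin{lemma} \label{lem:retract}
Let $d_0 : D$ and let $\gamma : G \to D \to G$ satisfy $\gamma\,g\,d_0 = g$ for
all $g$. Suppose that for each $g$ the map
\[
 \Pi (d : D).\, A(\gamma\,g\,d) \to \Pi (d : D).\, B(\gamma\,g\,d)
\]
induced by $f$ is an equivalence. Then $\Pi f$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\tilde f$ be the product over $g$ of the given equivalences. For each of
the families $A$ and $B$, put $e(s) \defeq \lambda g\,d.\, s(\gamma\,g\,d)$,
and let $r(u)(g)$ be the transport of $u\,g\,d_0$ along
$\gamma\,g\,d_0 = g$. Then $r \circ e = \id$,
$\tilde f \circ e = e \circ \Pi f$ and $r \circ \tilde f = \Pi f \circ r$. Hence
$r \circ \tilde f^{-1} \circ e$ is a two-sided inverse to $\Pi f$.
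\end{proof}

\section{The extension principle in Clocked Cubical Type Theory}
\label{sec:ep}

We recall the parts of \cctt\ that we need
from~\cite[Sections~3 and~5]{kmv}. Clocks $\kappa$ do not form a type, but they
can be quantified over. The type $\forall\kappa.\,A$ behaves like a dependent
function type, with application written $t[\kappa]$, and it satisfies $\beta$,
$\eta$ and extensionality. The clock constant $\kappa_0$ is formally a clock
variable present in every context. The proof of Lemma~\ref{lem:retract} thus
applies unchanged with clocks in place of $D$ and $\kappa_0$ in place of $d_0$.

For each clock there is a modality $\later^\kappa$. It preserves propositions,
by its extensionality principle, and there are terms
\begin{align*}
 \mathsf{fix}^\kappa &: (\later^\kappa A \to A) \to A &
 \mathsf{force} &: (\forall\kappa.\, \later^\kappa A) \to \forall\kappa.\,A.
\end{align*}
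Universes are closed under $\forall\kappa$ and under every $\later^\kappa$.

We use induction under clocks only for pushouts. Let $E$ be a family over
$\forall\kappa.\, (P[\kappa] \sqcup_{C[\kappa]} A[\kappa])$. The rule produces a
section of $E$ from elements of
\begin{align*}
 & E(\lambda\kappa.\, \inl(u[\kappa])) && \text{for } u : \forall\kappa.\,P[\kappa], \\
 & E(\lambda\kappa.\, \inr(a[\kappa])) && \text{for } a : \forall\kappa.\,A[\kappa], \\
 & E(\lambda\kappa.\, \mathsf{push}(z[\kappa],i)) && \text{for } z : \forall\kappa.\,C[\kappa] \text{ and } i : \mathbb I,
\end{align*}
where the third agrees with the first two at the endpoints of the interval. The
section computes to the given elements.

\begin{lemma} \label{lem:join}
Let $P : \forall\kappa.\,\Omega$ and $A : \forall\kappa.\,\V$, and suppose
$\neg\forall\kappa.\,P[\kappa]$. Then the map
$\eta \defeq \lambda a.\,\lambda\kappa.\,\inr(a[\kappa])$ is an equivalence
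\[
 (\forall\kappa.\,A[\kappa]) \equi (\forall\kappa.\,P[\kappa] * A[\kappa]).
\]
\end{lemma}

\begin{proof}
In an induction under clocks over the codomain, the cases for $\inl$ and
$\mathsf{push}$ have contradictory hypotheses. They can be filled by
elimination from the empty type. In the case of $\mathsf{push}$ the endpoints
are then corrected by a composition, along paths obtained in the same way. So
only the case for $\inr$ needs to be given. One such induction defines $r$ with
$r(\eta\,a) \jeq a$. A second proves $\eta(r\,x) = x$, with reflexivity in the
case for $\inr$.
\end{proof}

\begin{definition}
The \emph{extension principle} for $\V$ states that the map (\ref{eq:ep}) is an
equivalence for every $A : \Omega \to \V$.
\end{definition}

Taking $A\,p \defeq \neg p$ shows that the principle refutes excluded middle.

\begin{theorem} \label{thm:ep}
\cctt\ proves the extension principle for every universe $\V$.
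\end{theorem}

\begin{proof}
Define $\varphi : \forall\kappa.\,\Omega$ by
\[
 \varphi[\kappa] \defeq (\later^{\kappa_0}\bot \to \later^{\kappa}\bot).
\]
Then $\varphi[\kappa_0]$ holds. Suppose $\forall\kappa.\,\varphi[\kappa]$. From
$\later^{\kappa_0}\bot$ we get $\forall\kappa.\,\later^\kappa\bot$, hence
$\forall\kappa.\,\bot$ by $\mathsf{force}$, and hence $\bot$ by application to
$\kappa_0$. So $\later^{\kappa_0}\bot \to \bot$, and $\mathsf{fix}^{\kappa_0}$
gives a contradiction. Thus $\neg\forall\kappa.\,\varphi[\kappa]$.

Now apply Lemma~\ref{lem:retract} to the maps $\inr : A\,p \to p * A\,p$, with
$\gamma\,p\,[\kappa] \defeq p \wedge \varphi[\kappa]$. We have
$\gamma\,p\,[\kappa_0] = p$ by univalence. Since
$\neg\forall\kappa.\,\gamma\,p\,[\kappa]$, the remaining hypothesis is an
instance of Lemma~\ref{lem:join}.
\end{proof}

Clocks play no further role in the construction. We use the principle in the
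following form.

\begin{definition}
A predicate $q : G \to \Omega$ is \emph{avoidable} if there is a map
$\gamma : G \to \Omega \to G$ such that $\gamma\,g\,\top = g$ and
$q(\gamma\,g\,p)$ implies $p$, for all $g$ and $p$.
\end{definition}

\begin{lemma} \label{lem:avoid}
Assume the extension principle. Let $q : G \to \Omega$ be avoidable, let
$A, B : G \to \V$, and let $f_g : A\,g \to B\,g$ be a $q(g)$-equivalence for
each $g$. Then $\Pi f$ is an equivalence.
\end{lemma}

\begin{proof}
Fix $g$. Each $f_{\gamma\,g\,p}$ is a $p$-equivalence, so $f$ induces an
equivalence $\Pi p.\, p * A(\gamma\,g\,p) \to \Pi p.\, p * B(\gamma\,g\,p)$. By
the extension principle for $A \circ \gamma\,g$ and $B \circ \gamma\,g$, and
naturality of $\inr$, it also induces an equivalence
$\Pi p.\, A(\gamma\,g\,p) \to \Pi p.\, B(\gamma\,g\,p)$. Now use
Lemma~\ref{lem:retract}.
\end{proof}

Lord's axiom states that the constant map $A \to (\U \to A)$ is an equivalence
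for all $A : \U$. Our results cannot be obtained by verifying this axiom and
appealing to~\cite{aberle}.

\begin{proposition} \label{prop:lord}
Lord's axiom fails in the presheaf model of \cctt\ over classical set theory,
and so is not provable in \cctt.
\end{proposition}

\section{Direct categories and their points}
\label{sec:points}

All definitions and proofs of this section and the next are internal to HoTT.

\begin{definition}
A \emph{direct category} $\II$ is a category whose objects and arrows form sets
in $\U_0$, together with a function $\rk$ from objects to $\nats$, such that
any $f : j \to i$ with $\rk(j) \geq \rk(i)$ satisfies $(j,f) = (i,\id_i)$. An
arrow $f : j \to i$ is \emph{proper} if $\rk(j) < \rk(i)$. We call $\II$
\emph{augmented} if it has an initial object $o$.
\end{definition}

Every arrow is either proper or an identity, and no arrow lowers the rank. The
main example is the category $\Delta_+$ of finite non-empty ordinals $[n]$ and
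strictly increasing maps, with $\rk[n] = n$. Any direct category $\II$ has an
augmentation $\II^{\triangleleft}$, obtained by raising all ranks by one and
adjoining an initial object of rank $0$. Until Section~\ref{sec:main} we assume
that $\II$ is augmented.

\begin{definition}
A \emph{point} of $\II$ is a covariant functor $F$ from $\II$ to the sets in
$\U_0$, with action written $f \cdot x$, such that
\begin{enumerate}
\item[(P1)] for $x : F\,i$ and $x' : F\,i'$ there exist $l$, $u : F\,l$,
 $a : l \to i$ and $a' : l \to i'$ with $a \cdot u = x$ and $a' \cdot u = x'$;
\item[(P2)] for $u : F\,l$ and $a, a' : l \to i$ with $a \cdot u = a' \cdot u$
 there exist $l'$, $v : F\,l'$ and $e : l' \to l$ with $e \cdot v = u$ and
 $ae = a'e$.
\end{enumerate}
We write $\Pt : \U_1$ for the type of points. For $x : F\,i$, the proposition
$\partial x$ states that there exist a proper $f : j \to i$ and $y : F\,j$ with
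$f \cdot y = x$.
\end{definition}

Apart from an inhabitation condition which we do not need, these are the flat
functors, that is, the points of the topos of presheaves on
$\II$~\cite[Chapter~VII]{mm}. Each $\II(i,-)$ is a point. In particular so is
the constant singleton functor $1 \cong \II(o,-)$.

\begin{lemma} \label{lem:sep}
Let $F$ be a point, $x : F\,i$ and $x' : F\,i'$, with $\rk(i') \leq \rk(i)$.
Then $\partial x \vee ((i,x) = (i',x'))$.
\end{lemma}

\begin{proof}
Take $u, a, a'$ as in (P1). If $a$ is proper then $\partial x$. Otherwise $a$ is
the identity and $u = x$. Then $a' : i \to i'$ cannot be proper, so it is the
identity too, and $(i,x) = (i',x')$.
\end{proof}

Points can be interpolated along a proposition. Let $\theta : F \to F'$ be a
natural transformation of points and let $p : \Omega$. Define the functor
$\Mix_p(\theta)$ at $i$ as the pushout in sets of
\[
 F\,i \longleftarrow p \times F\,i \xrightarrow{\;p \times \theta\;} p \times F'\,i,
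\]
and write $\inc : F \to \Mix_p(\theta)$ for the left injection.

\begin{lemma} \label{lem:mix}
\begin{enumerate}
\item If $p$ holds, there is an isomorphism $\Mix_p(\theta) \cong F'$ whose
 composite with $\inc$ is $\theta$.
\item For every $z : \Mix_p(\theta)(i)$ we have
 $p \vee \exists x.\, z = \inc(x)$.
\item $\Mix_p(\theta)$ is a point.
\end{enumerate}
\end{lemma}

For $t : \Omega$ we put $t \odot F \defeq \Mix_t(F \to 1)$. If $t$ holds, all
values of $t \odot F$ are contractible.

\section{Encoding diagrams}
\label{sec:encoding}

\subsection{Flows}

Define a type $W : \U_1$ and a map $\tau : W \to W$ by
\begin{align*}
 W &\defeq \nats \times \Omega \times \Pt &
 \tau(\ell,t,F) &\defeq (\ell+1, \top, t \odot F).
\end{align*}

\begin{definition}
A \emph{graph} consists of a family $X : W \to \V$ and types of \emph{edges}
$X^{e}(x,x') : \V$ for $w : W$, $x : X\,w$ and $x' : X(\tau w)$. A
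\emph{morphism} $L \to X$ consists of a function $f : \Pi w.\, L\,w \to X\,w$
and a function taking edges from $x$ to $x'$ to edges from $f\,x$ to $f\,x'$.
We write $\Hom(L,X) : \V$ for the type of morphisms.

A \emph{flow} is a family $X : W \to \V$ with a function
$c : \Pi w.\, X\,w \to X(\tau w)$. We regard it as the graph with
$X^{e}(x,x') \defeq (c\,x = x')$.
\end{definition}

Composition of morphisms is composition of functions, so it is judgementally
associative. This is the reason for using edges, and general graphs occur only
in Section~\ref{sec:correct}. For flows, contracting the singleton
$\Sigma x'.\,c\,x = x'$ gives
\begin{equation} \label{eq:hom}
 \Hom(L,X) \equi \Sigma (f : \Pi w.\, L\,w \to X\,w).\; \Pi w\,x.\; c(f\,x) = f(c\,x).
\end{equation}
If $X$ is set-valued, this is a set and a morphism is determined by $f$.

Given a span of flows, the functions $c$ form a map of spans at each $w$. The
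pointwise pushout is therefore a flow. By the computation rules for its
function $c$, the two injections are morphisms and the square of morphisms
commutes. Moreover, for a flow $X$, any commuting square of flows which is
pointwise a pushout is sent to a pullback by $\Hom(-,X)$. Indeed,
(\ref{eq:hom}) is the equaliser of two maps from $\Pi w.\, L\,w \to X\,w$ to
$\Pi w.\, L\,w \to X(\tau w)$. Both types send pointwise pushouts in $L$ to
pullbacks, and equalisers commute with pullbacks.

Each object $i$ of $\II$ gives a set-valued flow $\yo i$, functorially in $i$:
\begin{align*}
 \yo i\,(\ell,t,F) &\defeq F\,i & c &\defeq \inc : F\,i \to (t \odot F)\,i.
\end{align*}
A \emph{sieve} $K$ on $i$ is a predicate on arrows into $i$ which is closed
under precomposition. Let $|K|$ be the subflow of $\yo i$ consisting of those
$x$ for which there exist $f \in K$ and $y$ with $f \cdot y = x$. The maximal
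sieve gives $\yo i$. The sieve $\partial i$ of proper arrows gives the subflow
defined by $\partial x$.

The total space of $\yo i$ is
\begin{align*}
 G_i &\defeq \nats \times \Omega \times E_i &
 \text{where}\quad E_i &\defeq \Sigma (F : \Pt).\,F\,i.
\end{align*}
It has a self-map $\tau(\ell,t,F,x) \defeq (\ell+1,\top,t \odot F,\inc(x))$ and
a predicate $\partial(\ell,t,F,x) \defeq \partial x$. If $g : G_i$ lies over
$w$ we write $X\,g$ for $X\,w$. Then (\ref{eq:hom}) becomes
\begin{equation} \label{eq:sections}
 \Hom(\yo i,X) \equi \Sigma (s : \Pi (g : G_i).\, X\,g).\; \Pi g.\; c(s\,g) = s(\tau g).
\end{equation}

The map $\tau$ was chosen to have the following two properties.

\begin{lemma} \label{lem:chart}
\begin{enumerate}
\item The predicates $\partial$ and $\partial \circ \tau$ on $G_i$ are
 avoidable.
\item For any type $C$, the inclusion of constant functions
 \[ C \to \Sigma (s : G_i \to C).\; \Pi g.\; s\,g = s(\tau g) \]
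 is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $x : F\,i$, let $\theta_x : \II(i,-) \to F$ send $f$ to $f \cdot x$.
Put $F^p \defeq \Mix_p(\theta_x)$ and
\[
 \gamma\,(\ell,t,F,x)\,p \defeq (\ell,\; p \wedge t,\; F^p,\; \inc(\id_i)).
\]
Then $\gamma\,g\,\top = g$ by Lemma~\ref{lem:mix}(1) and univalence.

Let $\rk(j) < \rk(i)$. As $\II(i,j)$ is empty, Lemma~\ref{lem:mix}(2) shows that
$p$ holds whenever $F^p\,j$ is inhabited. Applying it again, $p$ holds whenever
$((p \wedge t) \odot F^p)\,j$ is inhabited. The propositions
$\partial(\gamma\,g\,p)$ and $\partial(\tau(\gamma\,g\,p))$ assert the existence
of an element of the first and of the second of these sets respectively, for
some such $j$. So both imply $p$.

(2) The codomain is the type of cocones with vertex $C$ on the sequence
$\Omega \times E_i \to \Omega \times E_i \to \cdots$ whose maps are all
$\beta \circ \alpha$, where
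\begin{align*}
 \alpha(t,F,x) &\defeq (t \odot F, \inc(x)) & \beta(F,x) &\defeq (\top,F,x).
\end{align*}
It suffices to show that the colimit of this sequence is contractible.

For any two maps $\alpha$ and $\beta$ in opposite directions, iterating
$\beta \circ \alpha$ and iterating $\alpha \circ \beta$ give the same colimit,
namely that of the sequence alternating between them. Here
$\alpha \circ \beta$ factors through the subtype of $E_i$ on those $(F,x)$ for
which all values of $F$ are contractible. This subtype is contractible by
univalence. Applying the same observation to this factorisation, the colimit is
that of a sequence of contractible types.
\end{proof}

The simpler map sending $(\ell,F)$ to $(\ell+1,\top \odot F)$ would satisfy (2)
but not (1), since $\partial \circ \tau$ would always be true for $i \neq o$.
This is the reason for the parameter $t$.

\subsection{Attaching cells}

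Let $O_n$ be the set of objects of rank $n$. Suppose given a flow $X$ and
families $B_i : \Hom(|\partial i|, X) \to \U$ for $i : O_n$. Put
$C_i \defeq \Sigma m.\,B_i\,m$. Define the flow $X[B]$ as the pointwise pushout
\begin{equation} \label{eq:attach}
\begin{tikzcd}[column sep=small]
 \Sigma (i : O_n).\, C_i \times |\partial i|\,w \ar{r} \ar{d}
   & \Sigma (i : O_n).\, C_i \times \yo i\,w \ar{d}{\inr} \\
 X\,w \ar{r}[swap]{\iota} & X[B]\,w
\end{tikzcd}
\end{equation}
The top map is the inclusion, and the left map sends $(i,(m,b),x)$ to $m(x)$.
On the top row $c$ acts in the last component, so both maps are morphisms of
flows. We obtain a morphism $\iota : X \to X[B]$ and, by currying $\inr$, maps
$\chi_i : C_i \to \Hom(\yo i, X[B])$. They satisfy
\begin{equation} \label{eq:chi}
 \chi_i(m,b)|_{\partial i} = \iota \circ m .
\end{equation}

\begin{definition} \label{def:cell}
By recursion on $n : \nats$ we define a type $\Cell(\II,n) : \V$ together with
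a flow $X_a$ for each $a : \Cell(\II,n)$. Let $\Cell(\II,0)$ be the unit type,
with the empty flow, and let
\begin{align*}
 \Cell(\II,n+1) \defeq{} & \Sigma (a : \Cell(\II,n)). \\
   & \Pi (i : O_n).\, \Hom(|\partial i|, X_a) \to \U \\
 X_{(a,B)} \defeq{} & X_a[B].
\end{align*}
\end{definition}

This is an ordinary recursion into a type in $\U_{k+2}$. It carries no
functoriality data from one stage to the next, and it does not use the
extension principle.

\subsection{Recovering the cells}

\begin{lemma} \label{lem:support}
Let $a : \Cell(\II,n)$, $\rk(i) \geq n$ and $g : G_i$. If $X_a\,g$ is inhabited
then $\partial g$.
\end{lemma}

\begin{proof}
By induction on $n$, the case $n = 0$ being trivial. For the step we eliminate
from (\ref{eq:attach}) into a proposition. The case of $\iota$ is the induction
hypothesis. In the case of $\inr$, with $g = (\ell,t,F,x)$, we are given an
element of $F\,i'$ with $\rk(i') < \rk(i)$. Then $\partial x$ by
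Lemma~\ref{lem:sep}.
\end{proof}

The next theorem is the heart of the paper. It holds internally, for variable
$n$ and with no finiteness assumption on $\II$.

\begin{theorem} \label{thm:cells}
Let $(a,B) : \Cell(\II,n+1)$, and write $X$ for $X_a$ and $X'$ for
$X_{(a,B)}$.
\begin{enumerate}
\item If $\rk(j) < n$, then composition with $\iota$ is an equivalence
 $\Hom(\yo j,X) \equi \Hom(\yo j,X')$.
\item Assume the extension principle. If $\rk(i) = n$, then $\chi_i$ is an
 equivalence $(\Sigma m.\,B_i\,m) \equi \Hom(\yo i,X')$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $g = (\ell,t,F,y) : G_j$. By Lemma~\ref{lem:sep}, every $x : F\,i$ with
$\rk(i) = n$ satisfies $\partial x$. So at $g$ the top map of (\ref{eq:attach})
is an equivalence, and hence so is $\iota : X\,g \to X'\,g$. The claim follows
from (\ref{eq:sections}).

(2) For $g = (\ell,t,F,x) : G_i$ define $k_g : C_i \to X'\,g$ by
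$k_g(z) \defeq \inr(i,z,x)$. We first show that $k_g$ is a
$\partial g$-equivalence.

Each type in the left column of (\ref{eq:attach}) implies $\partial x$. For
$X\,g$ this is Lemma~\ref{lem:support}. For the other, let $x' : F\,i'$ with
$\rk(i') = n$ and $\partial x'$. Then both alternatives of Lemma~\ref{lem:sep}
give $\partial x$. Hence the maps from either type to a $\partial x$-closed type
form a contractible type. By the universal property of the pushout, $\inr$ is a
$\partial x$-equivalence.

The domain of $\inr$ is the sum of the types $C_{i'}$ over the set
$\Phi \defeq \Sigma (i' : O_n).\,F\,i'$. By Lemma~\ref{lem:sep}, the hypothesis
of Lemma~\ref{lem:single} holds with $u_0 = (i,x)$ and $q = \partial x$. So the
inclusion of $C_i$ at $(i,x)$ is a $\partial x$-equivalence, and therefore so is
$k_g$.

By definition of $c$ on the pushout, $c(k_g\,z) = k_{\tau g}(z)$. We therefore
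have a map of parallel pairs
\[
\begin{tikzcd}[column sep=huge]
 (G_i \to C_i) \ar[shift left]{r}{\id} \ar[shift right]{r}[swap]{- \circ \tau}
   \ar{d}[swap]{\Pi k}
 & (G_i \to C_i) \ar{d}{\Pi (k \circ \tau)} \\
 \Pi g.\,X'\,g \ar[shift left]{r}{c \circ -} \ar[shift right]{r}[swap]{- \circ \tau}
 & \Pi g.\,X'(\tau g)
\end{tikzcd}
\]
Each $k_g$ is a $\partial g$-equivalence, and so each $k_{\tau g}$ is a
$\partial(\tau g)$-equivalence. By Lemmas~\ref{lem:avoid}
and~\ref{lem:chart}(1), both vertical maps are equivalences. So is the induced
map of equalisers. The lower equaliser is $\Hom(\yo i,X')$ by
(\ref{eq:sections}), and the upper one is equivalent to $C_i$ by
Lemma~\ref{lem:chart}(2). The composite equivalence sends $z$ to the section
$\lambda g.\,k_g(z)$ with the paths $c(k_g\,z) = k_{\tau g}(z)$. This is
$\chi_i(z)$.
\end{proof}

It remains to see that $\Hom(|\partial i|,X)$ is assembled from the types
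$\Hom(\yo j,X)$ in the expected way. This rests on the following lemma, which
adds one arrow to a sieve.

\begin{lemma} \label{lem:glue}
Let $K'$ be a sieve on $i$. Let $f : j \to i$ be an arrow not in $K'$ such that
$fa \in K'$ for all proper $a$, and put $K \defeq K' \cup \{f\}$. Then
\[
\begin{tikzcd}
 {|\partial j|} \ar{r} \ar{d}[swap]{f} & \yo j \ar{d}{f} \\
 {|K'|} \ar{r} & {|K|}
\end{tikzcd}
\]
is pointwise a pushout of types. So $\Hom(-,X)$ sends it to a pullback for
every flow $X$.
\end{lemma}

\section{Correctness of the encoding}
\label{sec:correct}

We now compare $\Cell(\II,n)$ with the types one writes down by hand. Those
types are generated by a recursion in the metatheory, so the inductions of this
section are external and $n$ and $N$ are numerals.

\subsection{Reedy fibrant diagrams}

Let $I$ be a finite direct category of the metatheory, with ranks below $N$.
Fix a total order on its arrows which refines the order by rank of the source.
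For $n \leq N$, the type $\Reedy_n(I)$ of \emph{Reedy fibrant diagrams} below
rank $n$~\cite{shulmanInverse,acks} is the iterated $\Sigma$-type of families
\[
 A_i : M_{\partial i}(A) \to \U \qquad (\rk(i) < n),
\]
listed in order of rank. Here, for a sieve $K$ on $i$, the \emph{matching type}
$M_K(A)$ is the iterated $\Sigma$-type with one component
\[
 x_f : A_j\big((x_{fa})_{a \in \partial j}\big)
\]
for each $f : j \to i$ in $K$. It is defined when $K$ is \emph{below $n$},
meaning that the sources of its arrows have rank less than $n$. For the initial
segments of $\Delta_+$ this gives the types $\Reedy_n$ of the introduction. We
write $\Reedy^{\V}_n(I)$ for the variant with $\V$ in place of $\U$.

\begin{definition}
An internal direct category $\II$ \emph{agrees with $I$ below $N$} if the
objects and arrows of $I$ are named by terms for which the following is
provable. For each $n < N$ the named objects of rank $n$ enumerate $O_n$ without
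repetition. The named arrows likewise enumerate the sets of arrows between
named objects. Naming preserves identities and composition.
\end{definition}

Fix such $\II$ and $I$, with $\II$ augmented. Each sieve $K$ of $I$ then names
an internal sieve, and so a flow $|K|$. Let $\mathcal K$ be the finite category
whose objects are the sieves of $I$. An arrow from a sieve $L$ on $j$ to a sieve
$K$ on $i$ is an $f : j \to i$ with $fL \subseteq K$. The assignment
$K \mapsto |K|$ is functorial on $\mathcal K$ up to paths. Since its values are
sets, it can be made strict.

\begin{lemma} \label{lem:strict}
There are graphs $P_K$ and morphisms $P_f$, for the objects and arrows of
$\mathcal K$, such that $P_{f'} \circ P_f \jeq P_{f'f}$. There are moreover
isomorphisms $P_K \cong |K|$ which commute with the action of arrows up to a
path.
\end{lemma}

We write $X(K)$ for $\Hom(P_K,X)$ and identify it with $\Hom(|K|,X)$. We write
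$X(i)$ when $K$ is the maximal sieve on $i$. Restriction along the arrows of
$\mathcal K$ now respects composition judgementally, and it commutes
judgementally with composition with any $X \to X'$. In particular, each
$f : j \to i$ in $K$ gives a restriction $X(K) \to X(j)$, written
$s \mapsto sf$. Lemma~\ref{lem:glue} applies to the resulting judgementally
commuting squares, because the morphisms between the $P_K$ form sets, so a
square of them commutes in at most one way.

\subsection{Presentations}

\begin{definition}
Let $X$ be a flow and $A : \Reedy^{\V}_n(I)$. A \emph{presentation} of $X$ by
$A$ consists of the following data for each $i$ with $\rk(i) < n$, in order of
rank: a function
\[
 \topc_i : \Pi (s : X(i)).\; A_i\big(h_{\partial i}(s|_{\partial i})\big)
\]
and a proof that $s \mapsto (h_{\partial i}(s|_{\partial i}), \topc_i\,s)$ is an
equivalence from $X(i)$ to $\Sigma x.\,A_i\,x$. Here $h_K : X(K) \to M_K(A)$ is
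defined from the earlier data by
\[
 h_K(s) \defeq \big(\topc_j(sf)\big)_{(f : j \to i) \in K}.
\]
We write $\Pres_n(X,A)$ for the type of presentations.
\end{definition}

The tuple $h_K(s)$ is well typed because $(sf)a \jeq s(fa)$. For the same reason
the maps $h_K$ commute judgementally with restriction. Note that the data at
$i$ amount to an equivalence $X(i) \equi \Sigma x.\,A_i\,x$ over
$M_{\partial i}(A)$.

\begin{lemma} \label{lem:matching}
Given an element of $\Pres_n(X,A)$, the map $h_K$ is an equivalence for every
sieve $K$ below $n$.
\end{lemma}

\begin{lemma} \label{lem:transfer}
Let $\iota : X \to X'$ be a morphism of flows inducing equivalences
$X(j) \equi X'(j)$ for $\rk(j) < n$. Then precomposing each $\topc_j$ with this
equivalence defines an equivalence
$\iota^* : \Pres_n(X',A) \equi \Pres_n(X,A)$.
\end{lemma}

\begin{proof}
The map $\iota^*$ is well typed because $\iota \circ (sf) \jeq (\iota \circ s)f$.
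For any flow $Y$, the type $\Sigma (A : \Reedy^{\V}_n(I)).\,\Pres_n(Y,A)$ is
contractible. Indeed, given the data of lower rank, the data at $i$ consist of
a family $A_i$ over $M_{\partial i}(A)$ and an equivalence over
$M_{\partial i}(A)$ between $Y(i)$ and its total space. These form a
contractible type by univalence. So $\iota^*$ is a fibrewise map between
families with contractible total spaces, and hence an equivalence.
\end{proof}

Call a relation the \emph{graph of an equivalence} if fixing either argument
and summing over the other gives a contractible type.

\begin{proposition} \label{prop:augmented}
Assume the extension principle. For each $n \leq N$, the relation
$\Pres_n(X_a,A)$ between $a : \Cell(\II,n)$ and $A : \Reedy_n(I)$ is the graph
of an equivalence. These equivalences commute with the projections from stage
$n+1$ to stage $n$.
\end{proposition}

\begin{proof}
By induction on $n$. For $n = 0$ all three types are unit types. For the step,
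let $(a,B) : \Cell(\II,n+1)$ and $(A,A') : \Reedy_{n+1}(I)$, where $A'$ lists
the families of rank $n$. Write $X$ for $X_a$ and $X'$ for $X_{(a,B)}$.

An element of $\Pres_{n+1}(X',(A,A'))$ consists of
$\theta' : \Pres_n(X',A)$ and, for each $i$ of rank $n$, an equivalence
\begin{equation} \label{eq:newdata}
 X'(i) \equi \Sigma x.\,A'_i\,x \qquad \text{over } M_{\partial i}(A),
\end{equation}
where $X'(i)$ maps to the base by
$s \mapsto h^{\theta'}_{\partial i}(s|_{\partial i})$. By
Theorem~\ref{thm:cells}(1), Lemma~\ref{lem:transfer} applies to $\iota$. Put
$\theta \defeq \iota^*\theta'$.

By Theorem~\ref{thm:cells}(2) we may replace $X'(i)$ in (\ref{eq:newdata}) by
$\Sigma m.\,B_i\,m$. By (\ref{eq:chi}), its map to the base then sends $(m,b)$
to
\[
 h^{\theta'}_{\partial i}(\iota \circ m) \jeq h^{\theta}_{\partial i}(m).
\]
The map $h^{\theta}_{\partial i}$ is an equivalence by
Lemma~\ref{lem:matching}. So (\ref{eq:newdata}) amounts to a family of
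equivalences $B_i\,m \equi A'_i(h^{\theta}_{\partial i}\,m)$. This type depends
on $\theta'$ only through $\theta$, and $\iota^*$ is an equivalence. Hence
$\Pres_{n+1}(X',(A,A'))$ is equivalent to
\[
 \Sigma (\theta : \Pres_n(X,A)).\; \prod_{\rk(i) = n} \Pi m.\;
   \big(B_i\,m \equi A'_i(h^{\theta}_{\partial i}\,m)\big).
\]

The first factor is the graph of an equivalence between $a$ and $A$, by the
induction hypothesis. For fixed $\theta$, univalence identifies the second with
the equations $B_i = A'_i \circ h^{\theta}_{\partial i}$. Since the named
objects enumerate $O_n$ and each $h^{\theta}_{\partial i}$ is an equivalence,
these form the graph of an equivalence between $B$ and $A'$. So the whole type
is the graph of an equivalence, lying over the one at stage $n$.
\end{proof}

\subsection{The main theorem}
\label{sec:main}

Now let $\II$ be any direct category. A diagram on $\II$ is a diagram on
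$\II^{\triangleleft}$ with contractible value at $o$, so we define
\[
 \Diag(\II,n) \defeq \Sigma (a : \Cell(\II^{\triangleleft},n+1)).\;
   \mathsf{isContr}(\Hom(\yo o, X_a)).
\]
By Theorem~\ref{thm:cells}(1), the projections of $\Cell$ restrict to maps
$\Diag(\II,n+1) \to \Diag(\II,n)$. Thus $\Diag$ is a closed term of HoTT which
takes a direct category to a tower of types in $\V$.

\begin{theorem} \label{thm:main}
Let $\II$ agree with the finite direct category $I$ below $N$. In HoTT with the
extension principle, and therefore in \cctt, there are equivalences
\[
 \Diag(\II,n) \equi \Reedy_n(I) \qquad (n \leq N)
\]
which commute with the projections.
\end{theorem}

\begin{proof}
The category $\II^{\triangleleft}$ agrees with $I^{\triangleleft}$ below $N+1$.
If $A$ presents $X_a$ then $\Hom(\yo o,X_a) \equi A_o$. So
Proposition~\ref{prop:augmented} identifies $\Diag(\II,n)$ with the type of
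those $A : \Reedy_{n+1}(I^{\triangleleft})$ for which $A_o$ is contractible. By
univalence we may fix $A_o$ to be the unit type. The matching type at any other
object then differs from the one for $I$ only by a component of unit type,
indexed by the arrow from $o$. Removing these components, rank by rank, gives
$\Reedy_n(I)$, compatibly with the projections. The statement for \cctt\
follows by Theorem~\ref{thm:ep}.
\end{proof}

The internal category $\Delta_+$ agrees below every $N$ with the corresponding
initial segment of the external one. Put $\SST(n) \defeq \Diag(\Delta_+,n)$.

\begin{corollary} \label{cor:sst}
For every universe $\U_k$ there is a closed term $\SST : \nats \to \U_{k+1}$
such that, for every numeral $n$, \cctt\ proves $\SST(n)$ equivalent to the
type of the first $n$ components of a semisimplicial type in $\U_k$.
\end{corollary}

The type $\SST_\infty$ of semisimplicial types is the limit of this tower: the
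type of sequences $a_n : \SST(n)$ with paths from the projection of $a_{n+1}$
to $a_n$.

\begin{example}
Theorem~\ref{thm:main} applies in the same way to the globe category and the
semicube category. It also applies to finite products, with ranks added. The
product $\Delta_+ \times \Delta_+$ gives bisemisimplicial types. The product of
$\Delta_+$ with the arrow category gives pairs of a semisimplicial type and a
dependent semisimplicial type over it.
\end{example}

\begin{example} \label{ex:segal}
For variable $n$, let $\mathsf{Sp}_n$ be the sieve on $[n]$ in
$\Delta_+^{\triangleleft}$ of the arrows whose image lies in a set
$\{l,l+1\}$. Say that $a : \SST_\infty$ is \emph{Segal} if for all $n : \nats$
the restriction
\[
 \Hom(\yo [n], X_{a_{n+1}}) \to \Hom(|\mathsf{Sp}_n|, X_{a_{n+1}})
\]
is an equivalence. For a numeral $n$, Lemma~\ref{lem:matching} identifies this
map with the usual projection from $n$-simplices to chains of $n$ edges.
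Capriotti and Kraus~\cite{ck} propose complete semi-Segal types as the
definition of $(\infty,1)$-categories. Their completeness condition involves
only $A_0$, $A_1$ and $A_2$, so it can be stated using
$\SST(3) \equi \Reedy_3$. The $(\infty,1)$-categories in $\U$ thus form a
subtype of $\SST_\infty$.
\end{example}

\section{Related work}
\label{sec:related}

Two-level type theories~\cite{ack,acks}, following Voevodsky's HTS, express
functoriality using a second, strict equality. They give a fibrant family
indexed by the internal natural numbers under an assumption relating the
natural numbers of the two levels. Herbelin's construction~\cite{herbelin} uses
uniqueness of identity proofs, and Altenkirch~\cite{altenkirch26} shows how the
need for it reappears in several syntactic approaches. Displayed type
theory~\cite{dtt} defines semisimplicial types coinductively, using modes and a
primitive operation of display. Simplicial type theory~\cite{rs,gwb} treats
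$(\infty,1)$-categories synthetically, by means of a directed interval.

The closest work is that of Aberl\'e~\cite{aberle}, who defines semisimplicial
types and $\infty$-semicategories from Lord's axiom~\cite{lord}, with a
correctness proof formalised in two-level type theory. Aberl\'e also reports
concurrent axiomatic constructions by Buchholtz, one of them from the same
axiom. We know these only through that report. The use of the type of
propositions as an interval is found in the work of Lord and Aberl\'e. Their
axiom makes the types of the universe null for this interval, so that sections
are automatically constant. It is a postulate, and it is not provable in \cctt\
(Proposition~\ref{prop:lord}). The extension principle is a theorem of \cctt\
for all universes at once, and flows remove the need for nullity. Our
construction is moreover uniform in the direct category. On the other hand,
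Aberl\'e constructs a coherent composition on the universe, which we do not.

Several of our ingredients have precedents. Families which interpolate between
the two ends of a map are familiar from internal
parametricity~\cite{bcm,ch} and directed univalence~\cite{gwb}. For families of
propositions, the extension principle is a form of Troelstra's uniformity
principle~\cite{tvd}. The use of a sequential limit in place of infinitely many
coherences, as in Lemma~\ref{lem:chart}(2), follows Shulman's splitting of
idempotents~\cite{shulmanIdem}. Presentations are a form of Reedy fibrant
replacement~\cite{acks}.

Clock quantification was introduced by Atkey and McBride~\cite{am} to encode
coinductive types, and its commutation with higher inductive types has been
used to extend that encoding~\cite{kmv,beyond}. Lemma~\ref{lem:join} is a
special case of the commutation with pushouts stated in~\cite{kmv}.
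Theorem~\ref{thm:ep} also depends on the decision of~\cite{kmv} to treat clock
irrelevance as a property of types. The family $\varphi$ is not constant, so
$\Omega$ is not clock-irrelevant. Our argument therefore does not apply to
theories which make all types clock-irrelevant and index their universes by
clocks~\cite{bm}.

\section{Conclusion and future work}
\label{sec:conclusion}

We have defined Reedy fibrant diagrams over direct categories, and in
particular semisimplicial types, by a single term, and proved the definition
correct in \cctt. The proof uses clocks only through the extension principle.
Induction under clocks, introduced for the sake of coinductive types, thus also
makes infinitely coherent structures available.

The next step is to develop higher category theory on this basis, beginning
with a construction of the universe as an $(\infty,1)$-category in the sense of
Example~\ref{ex:segal}. Our proofs have not been formalised.
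Sections~\ref{sec:points} and~\ref{sec:encoding} could be checked in any proof
assistant for homotopy type theory, and induction under clocks is needed only
for Lemma~\ref{lem:join}. Finally, our equivalences are built from primitives
with computation rules, but we have not studied their reduction behaviour.

\appendix
\section{Appendix}

\subsection{Omitted proofs Section~\ref{sec:ep}}

\begin{proofof}{Proposition~\ref{prop:lord}}
The model of~\cite[Section~6]{kmv} consists of covariant presheaves on
$\mathcal C \times \mathcal T$, where $\mathcal C$ is the opposite of the De
Morgan cube category and $\mathcal T$ is the category of time objects. The
latter has a terminal object: one clock with no time left. Write $!$ for the
maps into it. An element of the universe at stage $(J,x)$ is a fibration $A$
over the representable on $(J,x)$. Let $d(A)$ be true if the set
$A(\id_J,!)$ is non-empty, and false otherwise.

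We check that $d$ is natural. It is invariant under maps of $\mathcal T$ by
terminality. Let $f : J \to J'$ be in $\mathcal C$. An element of $A(\id_J,!)$
restricts to one of $A(f,!)$. Conversely, an element of $A(f,!)$ restricts to
an element over some vertex of the $J$-cube. Connections and reversals contract
the cube to this vertex, and transport along the contraction gives an element
of $A(\id_J,!)$.

So $d$ is a function from the universe to the booleans which separates the
empty type from the unit type. Lord's axiom would make it constant.
\end{proofof}

\subsection{Omitted proofs Section~\ref{sec:points}}

\begin{proofof}{Lemma~\ref{lem:mix}}
If $p$ holds, the left leg of the span is a bijection, which gives (1). The two
injections of a pushout are jointly surjective, which gives (2).

For (3) we first show that
\begin{equation} \label{eq:inj}
 \inc(x) = \inc(x') \quad\text{implies}\quad (x = x') \vee p.
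\end{equation}
Fix $x : F\,i$. Define a map from the pushout to the set $\Omega$ by sending
$\inc(x')$ to $(x = x') \vee p$ and the right summand to $\top$. These agree on
$p \times F\,i$. The map is true at $\inc(x)$, so (\ref{eq:inj}) follows.

The conclusions of (P1) and (P2) are propositions, so we may argue by cases
using (2) and (\ref{eq:inj}). Whenever $p$ holds we are done by (1), since $F'$
is a point. In the remaining case the given elements come from $F$, and the
equation assumed in (P2) holds in $F$. Then we take witnesses in $F$ and apply
$\inc$.
\end{proofof}

\subsection{Omitted proofs Section~\ref{sec:encoding}}

\begin{proofof}{Lemma~\ref{lem:glue}}
Fix $w = (\ell,t,F)$. We first show that for $y : F\,j$,
\begin{equation} \label{eq:pullback}
 f \cdot y \in |K'|\,w \quad\text{if and only if}\quad \partial y.
\end{equation}
If $y = a \cdot y'$ with $a$ proper, then $fa \in K'$, which gives one
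direction. Conversely let $f \cdot y = f' \cdot z$ with $f' \in K'$. By (P1)
there are $u, a, b$ with $y = a \cdot u$ and $z = b \cdot u$. Then
$fa \cdot u = f'b \cdot u$, so by (P2) there are $v, e$ with $u = e \cdot v$ and
$fae = f'be$. This arrow is in $K'$ and $f$ is not, so $ae$ is not an identity.
Hence it is proper, and $y = ae \cdot v$ gives $\partial y$.

Since $\Sigma$-types commute with pushouts, it suffices to show that for each
$x : |K|\,w$ the pushout of the fibres over $x$ is contractible. Let $q$ be the
proposition $x \in |K'|\,w$, and let $\Phi$ be the set of $y : F\,j$ with
$f \cdot y = x$. The fibres of $|K'|$ and $\yo j$ are $q$ and $\Phi$. By
(\ref{eq:pullback}) the fibre of $|\partial j|$ is $q \times \Phi$. So the
pushout is $q * \Phi$.

Contractibility is a proposition, and since $x \in |K|\,w$, either $q$ holds or
there exists $y_0 : \Phi$. In the first case $q * \Phi$ is contractible. In the
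second, let $y : \Phi$. Lemma~\ref{lem:sep} gives $\partial y_0$, and so $q$, or
else $(j,y_0) = (j,y)$, and so $y_0 = y$ because the objects form a set. By
Lemma~\ref{lem:single}, $q * \Phi \equi q * 1$, which is contractible.
\end{proofof}

\subsection{Omitted proofs Section~\ref{sec:correct}}

\begin{proofof}{Lemma~\ref{lem:strict}}
Write $|u| : |K| \to |L|$ for the morphism of flows induced by an arrow
$u : K \to L$ of $\mathcal K$. Let $P_K\,w$ be the finite iterated
$\Sigma$-type with components
\begin{align*}
 x_u &: |L|\,w && \text{for each } u : K \to L, \\
 \pi_{v,u} &: |v|(x_u) = x_{vu} && \text{for each } u : K \to L \text{ and } v : L \to L'.
\end{align*}
An edge from $(x,\pi)$ to $(x',\pi')$ is a tuple of paths $c\,x_u = x'_u$, one
for each $u$.

For $f : K \to K'$, let $P_f$ send $(x,\pi)$ to the tuple with components
$x_{uf}$ and $\pi_{v,uf}$, and let it reindex edges in the same way. These maps
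only select components of tuples, so $P_{f'} \circ P_f \jeq P_{f'f}$ by the
$\beta$-rules.

The morphism $P_K \to |K|$ selects the component at $\id_K$. On vertices its
inverse sends $x$ to $(|u|\,x)_u$, with the paths given by functoriality. It is
an inverse because $\pi_{u,\id}$ determines $x_u$ from $x_{\id}$ and the types
of the $\pi_{v,u}$ are propositions. The types of edges are propositions too.
They are logically equivalent, since each $|u|$ commutes with $c$. Finally,
$\pi_{f,\id}$ shows that these isomorphisms commute with the action of $f$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:matching}}
We use induction on the largest rank of a source of an arrow in $K$, and then
on the size of $K$. If $K$ is empty, both $X(K)$ and $M_K(A)$ are contractible.

Otherwise let $f : j \to i$ be the last arrow of $K$ and put
$K' \defeq K \setminus \{f\}$. Since $\rk(j)$ is maximal, $K'$ is a sieve and
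satisfies the hypotheses of Lemma~\ref{lem:glue}. By induction $h_{K'}$ and
$h_{\partial j}$ are equivalences. Consider the two diagrams
\[
\begin{tikzcd}
 X(K) \ar{r} \ar{d} & X(j) \ar{r}{\equi} \ar{d} & \Sigma x.\,A_j\,x \ar{d} \\
 X(K') \ar{r} & X(\partial j) \ar{r}[swap]{h_{\partial j}} & M_{\partial j}(A)
\end{tikzcd}
\]
\[
\begin{tikzcd}
 X(K) \ar{r}{h_K} \ar{d} & M_K(A) \ar{r} \ar{d} & \Sigma x.\,A_j\,x \ar{d} \\
 X(K') \ar{r}[swap]{h_{K'}} & M_{K'}(A) \ar{r} & M_{\partial j}(A)
\end{tikzcd}
\]
All squares commute judgementally, and the two outer rectangles are the same.

In the first diagram, the left square is a pullback by Lemma~\ref{lem:glue}.
The right square is a pullback because its horizontal maps are equivalences. So
the outer rectangle is a pullback. In the second diagram, the right square is a
pullback by definition of $M_K(A)$. Hence its left square is a pullback. Since
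$h_{K'}$ is an equivalence, so is $h_K$.
\end{proofof}

\end{document}
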